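\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\Ha}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\en}{\mathfrak e}
\newcommand{\wire}{\mathbf W}
\newcommand{\cc}{\subset\subset}
\newcommand{\mres}{\llcorner}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1}:}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Plateau's laws for diffused interface soap films]{Validity and failure of Plateau's laws\\ for diffused interface soap films}
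\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maggi, Novack and Restrepo conjectured that, in physical dimensions, the free boundaries of minimizers of their Allen--Cahn Plateau problem obey Plateau's laws. We show that the answer depends on the liquid volume $v$. In the plane the conjecture holds as soon as $v$ and $\e/v$ are small. At fixed volume it fails, in the plane and in space, for arbitrarily small $\e$: junctions of any number of sheets, and the cones over the edges of all Platonic solids, are free boundaries of unique minimizers. In every dimension we prove that, as $v\to0$ and $\e/v\to0$, the free boundary is regular along the smooth part of the limit film and singular near its triple junctions, whose presence forces the Lagrange multiplier to diverge at least like $v^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
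According to Plateau's laws, proved for area minimizing sets by Taylor \cite{Tay}, the sheets of a soap film meet in threes along curves, and these curves meet in fours at tetrahedral vertices. Such singularities do not appear in limits of stable solutions of the Allen--Cahn equation \cite{TW}. Maggi, Novack and Restrepo \cite{MNR} recovered them by minimizing the Allen--Cahn energy among densities $u$ of prescribed volume $v$ whose level set $\{u=1\}$ spans a wire frame.

Their convergence theorem concerns energy measures, and leaves open the shape of the free boundary $\{u=1\}$. In \cite[Section 1.6]{MNR} they conjectured that, in $\R^2$ and $\R^3$, the free boundary itself obeys Plateau's laws. Novack, Restrepo and Skorobogatova \cite{NRS} then proved that, for fixed parameters, it is smooth outside a set of codimension two. Their local theory allows junctions of any number of sheets, and they suggested that the non-physical ones disappear once the interface width $\e$ is small in terms of the wire frame and of $v$.

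\medskip

Here we show that this is false at fixed volume, and true in the plane when the volume is small. We also prove that, in the small volume limit and in every dimension, the free boundary has no singularities along the smooth part of the soap film.

These statements are not visible at the level of energies. Near its free boundary a minimizer can be exponentially close to $1$, so that additional sheets could hide in the liquid at a negligible cost. Moreover, the limit measure has multiplicity two, which is beyond the reach of Allard's theorem. The position of the free boundary is instead decided by a competition between the exponential tails of the dry regions $\{u\approx0\}$: to leading order, it lies where the two nearest ones are equidistant. For thin films we control this competition through a monotonicity formula for each dry region. Inside a large body of liquid the same mechanism produces Voronoi diagrams, and these need not obey Plateau's laws.

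\subsection{The Allen--Cahn Plateau problem}
Let $\wire\subset\R^{n+1}$ be the closure of a bounded open set with smooth boundary, and let $\Om=\R^{n+1}\setminus\wire$. Following \cite{HP,DGM}, a {\bf spanning class} $\C$ is a non-empty family of smooth embedded loops in $\Om$ which is closed under homotopy, and a relatively closed subset of $\Om$ is {\bf spanning} if it meets every loop in $\C$. We assume that
\[
\ell=\inf\{\Ha^n(S):S\text{ is spanning}\}<\infty ,
\]
so that no loop in $\C$ is contractible. A spanning set also meets every non-embedded loop homotopic to an element of $\C$. For $n\ge2$ this follows from general position. For $n=1$ it follows from the standard fact that a loop in a subsurface, if homotopic in $\Om$ to a simple loop, is homotopic in $\Om$ to a simple loop of that subsurface.

Let $W\in C^3[0,1]$ vanish at $0$ and $1$, be positive with a single critical point in $(0,1)$, and satisfy $W''(0),W''(1)>0$ and $\int_0^1\sqrt W=1$. Setting $\Phi(t)=\int_0^t\sqrt W$, $V=\Phi^{(n+1)/n}$ and $\en=\frac12(\e|\nabla u|^2+W(u)/\e)$, we consider
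\[
\Upsilon(v,\e)=\inf\Big\{\int_\Om\en:\ u\in C^0(\Om;[0,1])\cap W^{1,2}_{\rm loc},\ \int_\Om V(u)=v,\ \{u=1\}\text{ is spanning}\Big\}.
\]
This is the case $\delta=1$ of the problem introduced in \cite{MNR}. We rely on the following two results.

\begin{theorem}[\cite{NRS}]\label{thm:NRS}
For all $v,\e>0$, $\Upsilon(v,\e)$ has minimizers, and they are the minimizers of the problem $\Upsilon(v,\e,1)$ of \cite{MNR}. A minimizer $u$ is locally Lipschitz and, for some $\la\in\R$, is stationary for $\int2\en-\la V(u)$ under inner variations and solves
\[
2\e^2\Delta u=W'(u)-\e\la V'(u)\qquad\text{in }\{u<1\}.
\]
Unless $u\equiv1$ on a component of $\Om$, the free boundary $K=\{u=1\}$ consists of a regular part and a closed singular set $\Sigma$ of dimension at most $n-1$. Near a regular point, $K$ is a $C^2$-hypersurface, and changing the sign of $1-u$ on one side of it gives a $C^2$-function with non-vanishing gradient. The Almgren frequency of $1-u$ is almost monotone, and is at least $1$ on $K$ and at least $3/2$ on $\Sigma$. If $n=1$, then $\Sigma$ is locally finite, and at each of its points three or more arcs meet at equal angles.
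\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2, its proof, and Theorem 5.1]{MNR}}]\label{thm:MNR}
Let $u_j$ minimize $\Upsilon(v_j,\e_j)$, where $v_j\to0$ and $\e_j/v_j\to0$. Then $\e_j\la_j\to0$ and, up to a subsequence, there is a minimizer $S$ of $\ell$ such that
\[
\en_j\,dx\stackrel{*}{\rightharpoonup}2\,\Ha^n\mres S,\qquad\int_\Om\en_j\to2\ell,\qquad\int_\Om\Big|\e_j|\nabla u_j|^2-\frac{W(u_j)}{\e_j}\Big|\to0 .
\]
\end{theorem}

We call such a subsequence a {\bf dry sequence} with limit $S$, and identify $S$ with the support of $\Ha^n\mres S$ in $\Om$. By \cite{Alm}, $\Ha^n$-almost every point of $S$ is regular. A point of $S$ is a {\bf $Y$-point} if, near it, $S$ is $C^1$-diffeomorphic to three half-hyperplanes with a common boundary.

\subsection{Main results}

\begin{theorem}[Plateau's laws in the plane]\label{thm:A}
If $n=1$, there is $\tau>0$, depending on $\wire$, $\C$ and $W$, with the following property. If $v\le\tau$ and $\e\le\tau v$, then at every singular point of the free boundary of every minimizer of $\Upsilon(v,\e)$ exactly three arcs meet, at $120$ degrees. Moreover, along a dry sequence, each small disk centered at a $Y$-point of $S$ contains exactly one singular point for $j$ large.
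\end{theorem}

\begin{theorem}[The free boundary in the dry limit]\label{thm:B}
If $n\ge1$ and $\{u_j\}$ is a dry sequence with limit $S$, then:

\smallskip\noindent{\bf (i):} $\sup_j\la_j<\infty$, and $K_j=\{u_j=1\}$ converges to $S$ locally in $\Om$ in the Hausdorff sense;

\smallskip\noindent{\bf (ii):} if $B'\cc B$ are small balls centered at a regular point of $S$, then for $j$ large exactly two components of $B\setminus K_j$ meet $B'$, and $K_j\cap B'$ is a regular hypersurface separating one from the other;

\smallskip\noindent{\bf (iii):} every $Y$-point of $S$ is a limit of singular points of $K_j$, and if $S$ has a $Y$-point, then there is $c>0$ such that $\la_j\le-c\,v_j^{-1/2}$ for $j$ large.
\end{theorem}

In particular, by Taylor's theorem, for $n\le2$ the singular sets of $K_j$ converge locally to the singular set of $S$. Conclusion (iii) answers the question of lower bounds on $|\la_j|$ raised in \cite[Section 5]{MNR}. The rate is the curvature expected of a Plateau border of volume $v_j$.

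\medskip

To state the negative result, let $p_1,\dots,p_N\in\mathbb S^n$, $N\ge2$, have Voronoi cones $C_i=\{x:x\cdot p_i>x\cdot p_k\ \forall k\ne i\}$. We call $\mathbf K=\bigcup_i\pa C_i$ a {\bf reflective cone} if, whenever $C_i$ and $C_k$ share a facet, the reflection exchanging $p_i$ and $p_k$ preserves $\{p_1,\dots,p_N\}$. Examples are $N$ half-hyperplanes meeting at equal angles, and the cones over the edges of the five Platonic solids.

\begin{theorem}[Failure of Plateau's laws at fixed volume]\label{thm:C}
For every reflective cone $\mathbf K\subset\R^{n+1}$ there are $\wire$ and $\C$ with the following property. Given any sequence $\e_j\to0$, there is a set of volumes $v$ of positive measure such that, for each of them and for infinitely many $j$, $\Upsilon(v,\e_j)$ has a unique minimizer $u$, and
\[
\{u=1\}=\mathbf K\cap B_{1/2}.
\]
The ratio $v/(\operatorname{diam}\wire)^{n+1}$ can be made as small as we wish by the choice of $\wire$.
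\end{theorem}

These minimizers lie in the soap film regime of \cite{MNR}. Four half-lines in $\R^2$ and the cone over the cube in $\R^3$ thus disprove the conjecture, and the threshold $\tau$ in Theorem \ref{thm:A} must depend on the shape of $\wire$. The theorem also provides minimizers whose free boundaries are exactly the $Y$-cone or the tetrahedral cone.

\subsection{Related work and open problems}
At fixed parameters, the problem is locally of the same type as the segregation problems of \cite{CTV,CL}. For those, the structure of the free boundary near triple and tetrahedral junctions is described in \cite{OV,Tj}; here the issue is which junctions occur. The wetting of singularities in sharp interface models is studied in \cite{KMS,MNRw}.

Several of our tools adapt known ideas. The rerouting of loops comes from the cup competitors of \cite{DGM,NRS}, and the resulting inequalities are those of \cite{CTV}. Lemma \ref{lem:modica} localizes Modica's estimate \cite{Mod} in the spirit of \cite{HT}, and the last step of Section \ref{sec:regular} is a clean-up argument as in \cite{Sun,CL}. Section \ref{sec:counter} uses Kohn--Sternberg local minimizers \cite{KS} and a quantitative form of Struwe's monotonicity trick \cite{Str}.

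We do not settle the small volume case of the conjecture for $n=2$. Theorem \ref{thm:B} confines any violation of Plateau's laws inside $\Om$ to a shrinking neighborhood of the singular set of $S$, but does not exclude it there. We also do not treat the spanning levels $\delta<1$ of \cite{MNR}.

\subsection{Organization of the paper}
Section \ref{sec:chambers} contains the consequences of the spanning condition, and Section \ref{sec:mono} the monotonicity formulas. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:mono}--\ref{sec:triple}, and Theorem \ref{thm:C} in Section \ref{sec:counter}.

\section{Chambers}\label{sec:chambers}

\subsection{Notation}
In Sections \ref{sec:chambers}--\ref{sec:triple}, $u=u_j$ belongs to a dry sequence and $j$ is large. We usually omit $j$, and pass to subsequences without relabeling. We set $w=1-u$, $\Lambda=1+|\la|$, $\la^\pm=\max\{\pm\la,0\}$, and
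\[
G(t)=W(1-|t|)+\e\la^-\,V(1-|t|)+\e\la^+\big(1-V(1-|t|)\big)\ge0,\qquad|t|\le1 .
\]
Then $2\e^2\Delta w=G'(w)$ in $\{w>0\}$, and near a regular point of $K$ the signed version of $w$ solves the same equation. Since $\e\la\to0$, there are $t_*\in(0,1/8)$ and $C$, independent of $j$, such that $G''\ge1/C$ on $[0,2t_*]\cup[1-2t_*,1]$ and
\begin{equation}\label{eq:G}
G'(0)=G'(1)=0,\qquad|G'|\le C\sqrt G,\qquad tG'(t)\le2(1+Ct)\,G(t)\qquad\text{on }[0,1].
\end{equation}
For the last inequality, note that $G''$ is Lipschitz near $0$ and $G'\le0$ near $1$. Stationarity reads
\begin{equation}\label{eq:inner}
\int T:\nabla X=\la\int V(u)\Div X\quad\forall X\in C^1_c(\Om;\R^{n+1}),\qquad T=2\en\,{\rm Id}-2\e\,\nabla w\otimes\nabla w .
\end{equation}
The frequency bounds in Theorem \ref{thm:NRS} give $\sup_{B_s(y)}w\le C_u(s/r)^\alpha\sup_{B_r(y)}w$ for $y\in K$ and small $s<r$, with $\alpha=1$ in general and $\alpha=3/2$ if $y\in\Sigma$. By interior gradient estimates, $|\nabla w(x)|\le C_u|x-y|^{1/2}$ near $y\in\Sigma$. Hence $|\nabla w|$ is continuous in $\Om$ and vanishes on $\Sigma$.

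\medskip

Let $D$ be the intersection of $\Om$ with a ball, and assume that $D$ is simply connected. The {\bf chambers} of $D$ are the components of $D\setminus K$. A chamber is {\bf enclosed} if its closure does not meet $\Om\cap\pa D$. For a union $A$ of chambers, we denote by $A^c$ the union of the other chambers, and set
\[
w_A=1_A\,w,\qquad\hat w_A=w_A-w_{A^c},\qquad\sigma_A=\Delta w_A-G'(w_A)/2\e^2 .
\]
For Lipschitz $h$ and $\vp\in C^1_c(D)$ we have
\begin{equation}\label{eq:sigma}
h(0)\int\vp\,d\sigma_A=-\int_A\Big\{h'(w)|\nabla w|^2\vp+h(w)\nabla w\cdot\nabla\vp+\frac{h(w)G'(w)}{2\e^2}\,\vp\Big\}.
\end{equation}
Indeed, this is the definition of $\sigma_A$ if $h=1$, and follows from the equation in $A$ if $h(0)=0$. Taking $h(t)=(1-t/\tau)^+$ we find
\begin{equation}\label{eq:sigma2}
\int\vp\,d\sigma_A=\lim_{\tau\to0^+}\frac1\tau\int_{\{0<w_A<\tau\}}|\nabla w|^2\vp ,
\end{equation}
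so that $\sigma_A\ge0$. If $w_A<t_*$ on $B_r(x)\subset D$ and $r\ge\e$, then $\e^2\Delta w_A\ge c\,w_A$ there, and comparison and Caccioppoli's inequality give
\begin{equation}\label{eq:decay}
\sup_{B_{r/2}(x)}w_A+r^{-n}\int_{A\cap B_{r/2}(x)}\en+r^{1-n}\sigma_A(B_{r/2}(x))\le Ce^{-cr/\e}.
\end{equation}
Similarly, $u$ and $\en$ are exponentially small inside balls where $w>1-t_*$. We call $x$ a {\bf transition point} of a chamber $A$ if $t_*\le w_A(x)\le1-t_*$. Finally, we set $\Psi(t)=\int_0^t\sqrt{W(1-|s|)}\,ds$, so that $\Psi(\pm1)=\pm1$ and $|\nabla\Psi(\hat w_A)|\le\en$.

\subsection{Consequences of the spanning condition}

\begin{lemma}\label{lem:super}
If $A$ is a chamber of $D$, or the union of two chambers one of which is enclosed, then $2\e^2\Delta\hat w_A\le G'(\hat w_A)$ in $D$. Equivalently, $\sigma_A\le\sigma_{A^c}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.3]{MNR} we can assume that $w<1$ in $D$. Given $0\le\vp\in C^\infty_c(D)$ and a small $t>0$, let $w_t=|\hat w_A+t\vp|$ in $D$ and $w_t=w$ elsewhere.

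Suppose that $\gamma\in\C$ avoids $\{w_t=0\}$. It is not contained in $D$, and on each of the finitely many components of $\gamma\cap D$ that meet the support of $\vp$, the function $\hat w_A+t\vp$ has a sign. If the sign is negative, then $\hat w_A<0$ and the arc avoids $K$. If it is positive, then near both of its ends the arc lies in the only non-enclosed chamber of $A$, and we can reroute it inside this chamber. As $D$ is simply connected, we obtain a loop homotopic to $\gamma$ which avoids $K$, a contradiction.

Hence $\{w_t=0\}$ is spanning. We restore the volume by composing with a diffeomorphism ${\rm id}+O(t)X$, where $\int V(u)\Div X\ne0$, and differentiate the energy at $t=0^+$. By \eqref{eq:inner} we find $\int2\e\nabla\hat w_A\cdot\nabla\vp+G'(\hat w_A)\vp/\e\ge0$.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $O\subset\Om$ be a bounded Lipschitz domain, and let $u_j$ be locally Lipschitz functions with $\int_O\en_j\to0$ and $u_j\to0$ in $L^1(O)$. Then there are components $A_j$ of $O\cap\{w_j>0\}$ with $|O\setminus A_j|\to0$.
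\end{lemma}

\begin{proof}
If a component $A$ has $|A|\le|O|/2$, then $\int_A\Psi(w)\le C\int_A\en$ by Poincar\'e's inequality. These components thus give a vanishing contribution to $\int_O\Psi(w)$, which tends to $|O|$. There is at most one other component.
\end{proof}

In this situation we say that $A_j$ {\bf fills} $O$. By exhaustion, each component of $D\setminus S$ is filled by a chamber of $D$.

\begin{lemma}\label{lem:distinct}
If $D\cc\Om$ is a ball and $x\in D$ is a regular point of $S$, then the chambers $A^\pm$ of $D$ filling the two sides of $S$ near $x$ are distinct for $j$ large.
\end{lemma}

\begin{proof}
Let $B'\cc B\subset D$ be small balls centered at $x$. Since $\Ha^n(S\setminus B')<\ell$, some $\gamma\in\C$ meets $S$ only in $B'$. We cut $\gamma$ into finitely many arcs, alternately contained in $B$ and disjoint from $S$. Near the arcs of the second kind, $\Phi(u_j)\to0$ in $W^{1,1}$. By Fubini's theorem, there is a small translate of $\gamma$ whose arcs of the second kind avoid $K$ and have their endpoints in $A^+\cup A^-$. If $A^+=A^-$, we can reroute the other arcs inside this chamber, and contradict the spanning condition.
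\end{proof}

\section{Monotonicity formulas (Proof of Theorem \ref{thm:B}-(i))}\label{sec:mono}

\begin{lemma}\label{lem:modica}
If $B_{2r}(x)\cc\Om$ and $r\ge\e$, then $\e^2|\nabla w|^2\le G(w)+C(n,W)\,\e/r$ in $B_r(x)$.
\end{lemma}

\begin{proof}
We rescale so that $\e=1$ and $x=0$. The function $P=|\nabla w|^2-G(w)$ is continuous, and $P\le0$ on $\Sigma$. Near a point where $P>0$ we can therefore replace $w$ by a signed solution $f$, which is of class $C^3$. With $\nu=\nabla f/|\nabla f|$,
\[
\Delta P=2|\nabla^2f|^2-\frac{G'^2}2,\qquad f_{\nu\nu}=\frac{G'}2+\frac{\pa_\nu P}{2|\nabla f|},\qquad\text{so that}\qquad\Delta P\ge\frac{G'\,\pa_\nu P}{|\nabla f|}.
\]
Let $H(t)=\int_{|t|}^1se^{Cs}ds$, with $C$ as in \eqref{eq:G}. Then $H$ is even, $H''\le-1$, and $H'G'-2H''G\ge0$. For every $a>0$, the function $Q=P-aH(f)$ satisfies, on $\{P>0\}$,
\begin{equation}\label{eq:Q}
\Delta Q\ge\frac{G'\,\pa_\nu Q}{|\nabla f|}+\frac a2\,(H'G'-2H''G)-aH''P\ge aP-C|\nabla Q| .
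\end{equation}
Let $\omega(d)=d^2/(1+d)$, and let $y$ maximize $\omega(2r-|y|)P(y)$ on $B_{2r}$. We can assume that $m=P(y)>0$. If $\rho=(2r-|y|)/2$, then $P\le4m$ on $B_\rho(y)$. Choose $a=m/2H(0)$. The function $Q-4m|\cdot-y|^2/\rho^2$ is at least $m/2$ at $y$ and is non-positive on $\pa B_\rho(y)$. At its maximum point, $P\ge m/2$, $|\nabla Q|\le Cm/\rho$ and $\Delta Q\le Cm/\rho^2$. By \eqref{eq:Q}, $m\,\omega(\rho)\le C$, and thus $P\le C/\omega(r)\le C/r$ in $B_r$.
\end{proof}

From now on $D\cc\Om$ is a ball, unless otherwise stated. Constants may depend on $D$, and on the compact subset of $D$ in which we work, but not on $j$. In particular,
\begin{equation}\label{eq:modica}
\e^2|\nabla w|^2\le G(w)+C_0\,\e\qquad\text{in }D .
\end{equation}
The next lemma bounds the force that the free boundary exerts on one chamber. No bound on the area of $K$ is available, or needed.

\begin{lemma}\label{lem:force}
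Let $A$ be a chamber of $D$, let $X$ and $\vp$ be of class $C^1_c(D)$ with $|X|\le\vp$, and let $a=\e(\la^-+C_0)$. Then
\begin{equation}\label{eq:force}
\Big|\int_AT:\nabla X+\la\int_A(1-V(u))\Div X\Big|\le\sqrt a\int\vp\,d\sigma_A\le C(1+\la^-)\int\big(\en\,\vp+|\nabla\vp|\big).
\end{equation}
\end{lemma}

\begin{proof}
The tensor $T'=T+\la(1-V(u))\,{\rm Id}$ is divergence free in $A$, and
\[
T'\nabla w=\Big(\frac{G(w)-G(0)}\e-\e|\nabla w|^2\Big)\nabla w .
\]
Testing with $\eta X$, where $\eta=\min\{w_A/\tau,1\}$, gives
\[
\Big|\int_A\eta\,T':\nabla X\Big|\le\frac1\tau\int_{\{0<w_A<\tau\}}\Big(\frac{C\tau^2}\e+\e|\nabla w|^2\Big)|\nabla w|\,\vp .
\]
Since $a=G(0)+C_0\e$, the first inequality follows from \eqref{eq:modica} and \eqref{eq:sigma2} as $\tau\to0$.

Next we use \eqref{eq:sigma} with $h=\zeta/\sqrt{G+C_0\e}$, where $0\le\zeta\le1$, $\zeta=1$ on $[0,t_*]$, and $\zeta=0$ on $[2t_*,1]$. Since $G'\ge0$ on $[0,2t_*]$, \eqref{eq:modica} gives $h|\nabla w|\le1/\e$ and
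\[
-h'|\nabla w|^2-\frac{hG'}{2\e^2}=\frac{hG'}{2\e^2}\Big(\frac{\e^2|\nabla w|^2}{G+C_0\e}-1\Big)-\frac{\zeta'\,|\nabla w|^2}{\sqrt{G+C_0\e}}\le C\,\frac\en\e .
\]
As $h(0)=a^{-1/2}$, the second inequality follows.
\end{proof}

We set $\tilde\en=\frac12(\e|\nabla w|^2+G(w)/\e)\ge\en$, and define the density ratios
\[
\Theta(x,r)=\frac1{\omega_nr^n}\int_{B_r(x)}\tilde\en,\qquad\Theta_A(x,r)=\frac1{\omega_nr^n}\int_{A\cap B_r(x)}\en .
\]
We denote by $\theta_S$ the $n$-dimensional density of $S$.

\begin{proposition}\label{prop:mono}
We have $\sup_j\la_j<\infty$. For small $r$, and for every chamber $A$, the functions $\Theta(x,r)+Cr$ and $\Theta_A(x,r)+C\Lambda r$ are increasing in $r$. If $x_j\to x\in\Om$ and $r_j\to0$, then
\begin{equation}\label{eq:upper}
\limsup_{j\to\infty}\Theta(x_j,r_j)\le2\,\theta_S(x).
\end{equation}
\end{proposition}

\begin{proof}
\step{one} Let $D$ be a small ball centered at a regular point of $S$, and let $D^+$ be one of the two components of $D\setminus S$. By Lemma \ref{lem:distinct}, $1_{A^+}(1-V(u))\to1_{D^+}$ in $L^1$. Choosing $X$ with $\int_{D^+}\Div X=1$ in \eqref{eq:force}, we find $|\la|\le C(1+\la^-)$. Hence $\la\le C$.

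\step{two} Testing \eqref{eq:inner} with radial fields gives, for a.e.\ $r$,
\begin{equation}\label{eq:mono}
\omega_n\,\pa_r\Theta=\frac1{2r^{n+1}}\int_{B_r(x)}\Big(\frac{G(w)}\e-\e|\nabla w|^2\Big)+\frac1{r^n}\int_{\pa B_r(x)}\e\,(\pa_rw)^2 .
\end{equation}
By \eqref{eq:modica}, $\Theta+Cr$ is increasing.

\step{three} We prove that $f=\la^-V(u)$ tends to $0$ in $L^1_{\rm loc}(\Om)$. We can assume that $\la<0$, so that $\nabla f=-\Div T$ by \eqref{eq:inner}.

Consider first concentric balls $B'\cc B\cc\Om\setminus S$, and let $m=\int_B\en\to0$. Let $\chi\in C^\infty_c(B)$ equal $1$ near $\overline{B'}$, and set $g=-\Delta^{-1}\Div\Div(\chi T)$. The Calder\'on--Zygmund inequality gives $|\{|g|>t\}|\le Cm/t$. Moreover, for each test function $\vp$, both $\int g\,\vp$ and $\int f\,\nabla\vp$ are $O(m)$. The function $h=f-g$ is harmonic near $\overline{B'}$, so $|\nabla h|\le Cm$ in $B'$ by the mean value property. On $\{u\le1/2\}$ we have $f\le C\e|\la|\,\en$, and this set fills almost all of $B'$. Hence $f+|g|\le Cm$ at some point of $B'$. Therefore $|h|\le Cm$ in $B'$, and $\int f\vp\to0$ for $\vp\in C^\infty_c(B')$.

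Two test functions with the same integral, supported in the same component of $\Om$, differ by the divergence of a test field. Thus $f$ is bounded in $L^1_{\rm loc}(\Om)$, and $f\,dx$ converges to a measure $\mathbf f$ supported in $S$. By step two, $\mathbf f(B_r(x))\le Cr^n$, so $\mathbf f$ does not charge the singular set of $S$. Near a regular point we test \eqref{eq:inner} with $X=\vp\,d\,\nabla d$, where $d$ is the signed distance from $S$ and $\vp\ge0$. By Theorem \ref{thm:MNR},
\[
\int\vp\,d\mathbf f=-\lim\int\vp\;\nabla d\cdot T\nabla d\le\limsup\int\vp\,\Big(\e|\nabla w|^2-\frac{W(u)}\e\Big)=0 .
\]
So $\mathbf f=0$. Since $\tilde\en\le\en+f+C$, step two now implies \eqref{eq:upper}.

\step{four} We use \eqref{eq:force} with fields approximating $(y-x)1_{B_r(x)}(y)$. Since $\int_{B_{2r}(x)}\en\le Cr^n$, we find
\begin{equation}\label{eq:monoA}
\omega_n\,\pa_r\Theta_A=\frac1{2r^{n+1}}\int_{A\cap B_r(x)}\Big(\frac{W(u)}\e-\e|\nabla w|^2\Big)+\frac1{r^n}\int_{A\cap\pa B_r(x)}\e\,(\pa_rw)^2+O(\Lambda).
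\end{equation}
By \eqref{eq:modica} the first integrand is at least $-C\Lambda$, and the proof is complete.
\end{proof}

\begin{lemma}\label{lem:micro}
Let $y_j\to y\in D$. If $y_j\in K$, then $w(y_j+\e\,\cdot)\to0$ locally uniformly. If $y_j$ is a transition point of a chamber $A$, $s_j\to0$ and $s_j/\e\to\infty$, then
\begin{equation}\label{eq:lower}
\liminf\Theta(y_j,s_j)\ge1,\qquad\liminf\Theta_A(y_j,s_j)\ge1-C\limsup\Lambda s_j .
\end{equation}
If in addition $\Lambda s_j\to0$ and $\Theta_A(y_j,s_j)\to1$, then the average of $w_A$ on $B_{M_j\e}(y_j)$ tends to $1/2$, provided $M_j\to\infty$ slowly enough.
\end{lemma}

\begin{proof}
By \eqref{eq:modica}, $w(y_j+\e\,\cdot)$ converges locally uniformly to a function $U$ with $|\nabla U|\le\sqrt{W(1-U)}\le CU(1-U)$. If $U(0)=0$, then $U\equiv0$.

In the second case $0<U<1$, so $B_{M\e}(y_j)\subset A$ for each $M$ and $j$ large, and $1-U$ is an entire solution of the Allen--Cahn equation. Its density ratio increases to a limit $\theta\in(0,\infty)$. By \cite[Theorem 1]{HT}, its blow-downs converge to stationary integral varifolds, with odd multiplicity almost everywhere on the phase boundary and even multiplicity elsewhere. Hence $\theta\ge1$, and \eqref{eq:lower} follows from Proposition \ref{prop:mono}. Under the last assumptions $\theta=1$. Every blow-down is then a hyperplane of multiplicity one \cite{All}, which separates the two phases.
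\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}-(i)]
By \eqref{eq:upper} and \eqref{eq:lower}, transition points do not accumulate in $\Om\setminus S$. Since $u\to0$ in $L^1_{\rm loc}$, it follows that $u\to0$ locally uniformly in $\Om\setminus S$. Conversely, by Lemma \ref{lem:distinct}, $K$ eventually meets every neighborhood of a regular point of $S$, and regular points are dense in $S$.
\end{proof}

\section{Regularity along the smooth part of the film (Proof of Theorem \ref{thm:B}-(ii))}\label{sec:regular}

We first show that, at scales below $1/\Lambda$, each chamber looks like a half-space.

\begin{lemma}\label{lem:flat}
Let $x_j\to x\in D$, $\Lambda\rho_j\to0$ and $\rho_j/\e\to\infty$. Suppose that $k$ distinct chambers have transition points in $\overline B_{\rho_j}(x_j)$, where $k\ge2\theta_S(x)$. Dilate about $x_j$ by $1/\rho_j$. Then, for each of these chambers $A$, there is an open half-space $E$ such that $w_A\to1_E$ locally uniformly off $\pa E$, and the transition points of $A$ converge to $\pa E$. No other chamber has transition points in a fixed ball for $j$ large. In particular, $k\le2$.
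\end{lemma}

\begin{proof}
Choose $R_j$ with $R_j/\rho_j\to\infty$ and $\Lambda R_j\to0$, and fix $M\ge1$. By \eqref{eq:lower}, a chamber with a transition point in $\overline B_{M\rho_j}(x_j)$ satisfies $\liminf\Theta_A(x_j,R_j)\ge1$. By \eqref{eq:upper} there are exactly $k$ such chambers, and for each of them $\Theta_A(x_j,R_j)\to1$. By monotonicity,
\begin{equation}\label{eq:pinch}
\Theta_A(y_j,s_j)\to1
\end{equation}
whenever $y_j\in\overline B_{M\rho_j}(x_j)$ is a transition point of $A$, $s_j/\e\to\infty$, and $s_j\le M\rho_j$.

Dilate about such a point $y_j$ by $1/s_j$, and consider the varifolds with weight $1_A\en\,dx$ and tangent planes $(\nabla w)^\perp$. By \eqref{eq:monoA} and \eqref{eq:pinch}, $1_A(\e|\nabla w|^2-W(u)/\e)\to0$ in $L^1_{\rm loc}$. By \eqref{eq:force}, the limit varifold is then stationary. By \eqref{eq:decay} and \eqref{eq:lower}, its support is the limit of the transition points of $A$. By \eqref{eq:pinch}, all its density ratios at points of the support equal $1$. Allard's theorems \cite{All} show that it is a hyperplane through the origin. On each side of this hyperplane, $w_A$ converges locally uniformly to $0$ or to $1$.

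Consequently, the average of $w_A$ on $B_{s_j}(y_j)$ can only accumulate at $0$, $1/2$ or $1$. This average is continuous in the radius, and by Lemma \ref{lem:micro} it tends to $1/2$ for $s_j=M_j\e$. It therefore tends to $1/2$ for $s_j=\rho_j$, so that exactly one side has limit $1$. Finally, the $k$ half-spaces are disjoint, whence $k\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}-(ii)]
Let $D=B$ be so small that $S\cap B$ is a smooth graph with small slope, and let $A^\pm$ be as in Lemma \ref{lem:distinct}. We set
\[
w_\pm=w_{A^\pm},\qquad\hat w_\pm=\hat w_{A^\pm},\qquad w_*=w-w_+-w_-,\qquad f=w_+-w_- .
\]
By compactness it suffices to prove the following. If $x_j\in K$ and $x_j\to x\in B$, then along a subsequence there is a neighborhood of $x_j$ in which $w_*=0$ and $f$ is a classical solution with $\nabla f\ne0$. By conclusion (i), $x\in S$, so that $\theta_S(x)=1$.

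Let $\rho_j$ be the least radius such that $\overline B_{\rho_j}(x_j)$ contains transition points of both $A^+$ and $A^-$. By Lemma \ref{lem:micro}, $\rho_j/\e\to\infty$.

\step{one} We prove that $\Lambda\rho_j\to0$. Fix a small $r_0$, and let $r_j$ be the least number such that
\begin{equation}\label{eq:quarter}
|\{w_\pm>1/2\}\cap B_r(x_j)|\ge|B_r|/4\qquad\text{for both signs and all }r\in[r_j,r_0].
\end{equation}
Then $\rho_j\le r_j\to0$, and equality holds at $r=r_j$ for one sign. Suppose that $\Lambda r_j\to L\in(0,\infty]$. Since $\la\le C$, we have $\la r_j\to-L$.

We dilate about $x_j$ by $1/r_j$, keeping our notation, so that $\e\to0$ and $\la\to-L$. The energy bounds give $w_\pm\to1_{E^\pm}$ and $w\to1_E$ in $L^1_{\rm loc}$, and $\tilde\en\,dx\stackrel*\rightharpoonup\mu$. By Proposition \ref{prop:mono}, $\mu(B_r(y))/\omega_nr^n$ is increasing in $r$ and at most $2$, for every $y$. If the density of $\mu$ at $y$ equals $2$, then this ratio is constant, and \eqref{eq:mono} and \eqref{eq:modica} imply
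\begin{equation}\label{eq:rigid}
\frac{G(w)}\e-\e|\nabla w|^2\to0,\qquad\e\,|(\,\cdot-y)\cdot\nabla w|^2\to0\qquad\text{in }L^1_{\rm loc}(\R^{n+1}\setminus\{y\}).
\end{equation}

We claim that $|\R^{n+1}\setminus E|=0$. If $L=\infty$, this follows from $2\tilde\en\ge|\la|V(u)$. If $L<\infty$, consider the Kuratowski limits of $\{w_+\ge t_*\}$ and $\{w-w_+\ge t_*\}$, and suppose first that they are disjoint. Near each point one of the two functions is then below $t_*$, so $\sigma_{A^+}\to0$ locally, by \eqref{eq:decay} and Lemma \ref{lem:super}. The first inequality in \eqref{eq:force} gives
\[
L\,\Big|\int_{E^+}\Div X\Big|\le C\int|\nabla X|\,d\mu\qquad\forall X\in C^1_c(\R^{n+1};\R^{n+1}).
\]
Taking $X=R\,\xi(\cdot/R)$ and $R\to\infty$, we see that every blow-down of $1_{E^+}$ is constant. This contradicts \eqref{eq:quarter}.

The two limits thus share a point $y$, which is a limit of transition points of two distinct chambers. By \eqref{eq:lower}, the density of $\mu$ at $y$ is $2$. Again by \eqref{eq:lower}, the limit of all transition points is a closed Lebesgue null set. Away from it $\en\to0$ by \eqref{eq:decay}, so the first quantity in \eqref{eq:rigid} converges to $L\,(1-1_E)$. This proves the claim.

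By the claim, $\Psi(\hat w_+)\to2\cdot1_{E^+}-1$, and so $\mu\ge2\Ha^n\mres\pa^*E^+$. Hence \eqref{eq:rigid} holds at any $y\in\pa^*E^+$, and shows that $E^+$ is a cone with vertex $y$. Being equal to its blow-up at $y$, $E^+$ is a half-space, and $\mu=2\Ha^n\mres\pa E^+$ by the upper density bound. The same applies to $E^-$, which is thus the complementary half-space. By \eqref{eq:lower}, $w\to1$ locally uniformly off $\pa E^+$, and since $w(0)=0$ we have $0\in\pa E^+$. Both $E^+$ and $E^-$ occupy half of $B_1$, contradicting the equality in \eqref{eq:quarter}.

\step{two} We now dilate the original functions about $x_j$ by $1/\rho_j$, and apply Lemma \ref{lem:flat} with $k=2$. After a rotation, $w_\pm\to1_{E^\pm}$, where $E^\pm$ are disjoint horizontal half-spaces with $E^+$ on top. The distances $d_\pm(y)=\dist(y,E^\pm)$ satisfy $\max\{d_+(0),d_-(0)\}=1$. Moreover, by \eqref{eq:decay},
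\begin{equation}\label{eq:star}
m:=\sup_{B_1}w_*\le e^{-M/\e}\qquad\text{for every }M\text{ and }j\text{ large}.
\end{equation}
With $\kappa=\sqrt{W''(1)/2}$, we claim that, locally uniformly,
\begin{equation}\label{eq:tails}
w_\pm\le e^{-(\kappa d_\pm-o(1))/\e}\quad\text{on }\R^{n+1},\qquad\hat w_\pm\ge e^{-(\kappa d_\pm+o(1))/\e}\quad\text{on }\{0<d_\pm<d_\mp\}.
\end{equation}
Fix $\kappa_0<\kappa_1<\kappa<\kappa_2<\kappa_3$ and a small $\eta>0$. For $j$ large, the functions
\[
b(x)=\exp\Big(\frac{\kappa_0}\e\big(\sqrt{\eta^2+|x-y|^2}-R\big)\Big),\qquad p(x)=\exp\Big(-\frac{\kappa_3}\e\big(|x-z|-\eta\big)\Big)
\]
satisfy $\e^2\Delta b\le\kappa_1^2b$ everywhere, and $\e^2\Delta p\ge\kappa_2^2p$ outside $B_\eta(z)$.

If $R<d_+(y)$, then $\e^2\Delta w_+\ge\kappa_1^2w_+$ in $B_R(y)$, so $w_+(y)\le b(y)$. This gives the upper bound.

For the lower bound, let $0<d_+(y)<R<d_-(y)$, and choose $B_{2\eta}(z)\subset E^+\cap B_R(y)$ with $|z-y|=d_+(y)+2\eta$. By Lemma \ref{lem:super}, if $t>0$ is small and fixed, then $g=\min\{\hat w_+,t\}$ satisfies $\e^2\Delta g\le\kappa_2^2g^+-\kappa_1^2g^-$ in $B_R(y)$. The function $tp-b$ satisfies the opposite inequality in $B_R(y)\setminus B_\eta(z)$, and lies below $g$ on the boundary of this set. Hence $\hat w_+(y)\ge tp(y)-b(y)$, and the first term dominates when the $\kappa_i$ are close to $\kappa$ and $\eta$ is small. This proves \eqref{eq:tails}; the same barriers show that $\hat w_\pm>0$ wherever $d_\pm=0<d_\mp$.

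Since $\hat w_\pm(0)=0$, we conclude that $d_+(0)=d_-(0)=1$. Thus, on $\overline B_{1/2}$,
\begin{equation}\label{eq:f}
|f|\le e^{-(\kappa(1-|y_{n+1}|)-o(1))/\e},\qquad\pm f\ge e^{-(\kappa(1-|y_{n+1}|)+o(1))/\e}\quad\text{if }\pm y_{n+1}>0,
\end{equation}
where the second bound is uniform away from $\{y_{n+1}=0\}$.

\step{three} In $B_{1/2}$ all our functions take values in an interval where $G$ is convex. By Lemma \ref{lem:super}, $f-w_*$ is a supersolution and $f+w_*$ is a subsolution. Hence, if $O\subset B_{1/2}$ is a ball and $h_O$ solves $2\e^2\Delta h_O=G'(h_O)$ in $O$ with boundary data $f$, then
\begin{equation}\label{eq:replace}
|f-h_O|\le\sup_Ow_*\qquad\text{in }O .
\end{equation}
Let $h=h_{B_{1/2}}$. We claim that
\begin{equation}\label{eq:slope}
|\nabla h(0)|\ge e^{-(\kappa+o(1))/\e},\qquad\sup_{B_\e}|\nabla^2h|\le e^{-(\kappa-o(1))/\e}.
\end{equation}
The second bound follows from \eqref{eq:star}, \eqref{eq:f}, \eqref{eq:replace} and Schauder estimates.

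For the first, consider $g(y)=h(y',y_{n+1})-h(y',-y_{n+1})$ on the upper half of $B_{1/2}$. It solves $\e^2\Delta g=cg$, where $c\to\kappa^2$ uniformly, and it vanishes on the flat boundary. Write $g=g_1-g_2$, where $g_1,g_2\ge0$ solve the same linear equation with boundary data $g^+$ and $g^-$. By \eqref{eq:f}, these data satisfy $g^-\le e^{-(\kappa-o(1))/\e}$. Comparison with $b$ and a boundary gradient estimate then give $|\nabla g_2(0)|\le e^{-5\kappa/4\e}$.

On the other hand, for each fixed small $\eta>0$ we have $g_1(\eta e_{n+1})\ge g(\eta e_{n+1})\ge e^{-\kappa/\e}$. Harnack's inequality along a chain of $C\eta/\e$ balls of radius $\e/2$, followed by Hopf's lemma at scale $\e$, gives $\pa_{n+1}g_1(0)\ge e^{-(\kappa+C\eta)/\e}$. As $\eta$ is arbitrary, \eqref{eq:slope} follows.

\step{four} We finally remove the other chambers. We dilate by $1/s$, where $s=e^{-1/\e}$, and divide all functions by $s|\nabla h(0)|$. By \eqref{eq:star} and \eqref{eq:slope}, in the new variables $\pa_\nu h\ge3/4$ in $B_1$ for a unit vector $\nu$, and the rescaled number $m$ tends to $0$. The equation takes the form $\Delta h=q(h)$ with $0\le q'\le1$.

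Let $R_k=2^{-1}+2^{-k-1}$, $R_k'=(R_k+R_{k+1})/2$, $m_k=\sup_{B_{R_k}}w_*$ and $h_k=h_{B_{R_k}}$, and set $h_{-1}=h$ and $m_{-1}=m$. We prove by induction that $m_k\le2^{-k(n+3)}m$.

Assume this up to $k$. By \eqref{eq:replace}, $|h_i-h_{i-1}|\le2m_{i-1}$ in $B_{R_i}$, so $|\nabla h_i-\nabla h_{i-1}|\le C2^im_{i-1}$ in $B_{R_i'}$. Summing over $0\le i\le k$ gives $\pa_\nu h_k\ge1/2$ in $B_{R_k'}$. Where $w_*>0$ we have $f=0$, and thus $|h_k|\le m_k$. Hence $|\{w_*>0\}\cap B_{R_k'}|\le Cm_k$. Since $w_*$ is subharmonic,
\[
m_{k+1}\le C\,2^{k(n+1)}m_k^2\le Cm\,m_k\le2^{-(n+3)}m_k ,
\]
which completes the induction. Therefore, in $B_{1/2}$, $w_*=0$ and $f=\lim h_k$ is a solution with $\pa_\nu f\ge1/2$.
\end{proof}

\section{Triple junctions (Proofs of Theorem \ref{thm:B}-(iii) and Theorem \ref{thm:A})}\label{sec:triple}

\begin{proof}[Proof of Theorem \ref{thm:B}-(iii)]
Let $D$ be a small ball centered at a $Y$-point, and let $A_1,A_2,A_3$ be the chambers filling the three sectors of $D\setminus S$. They are distinct by Lemma \ref{lem:distinct}, and pairwise adjacent by conclusion (ii). If $K$ had no singular points in $D$, it would be a closed hypersurface in $D$, and the chambers could be given two colors, with different colors across $K$. This is impossible, which proves the first assertion.

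Using the diffeomorphism that straightens $S$, we foliate a neighborhood of the $Y$-point by two-dimensional disks $\Delta_z$, $z\in\R^{n-1}$, $|z|<z_0$, each meeting $S$ in three arcs. Given a small $\theta>0$, let $F_1$, $F_2$ and $F_3$ be the closed $\theta/\Lambda$-neighborhoods of the parts of $\{w\ge1/2\}$ lying in $A_1$, in $A_2$, and in all the remaining chambers.

If $\theta$ is small enough, then $F_1\cap F_2\cap F_3$ meets no $\Delta_z$ for $j$ large. Otherwise, letting $\theta\to0$ along a subsequence, we would contradict Lemma \ref{lem:flat} with $k=3$ and $\rho_j=\max\{\theta/\Lambda,\sqrt{\e/\Lambda}\}$, since $\theta_S\le3/2$ in $D$.

Choose points $q_1,q_2,q_3\in\pa\Delta_z$, one in the middle of each sector. By conclusions (i) and (ii), $q_i\in F_i$, and the arc of $\pa\Delta_z$ from $q_i$ to $q_k$ does not meet the third set. By the Knaster--Kuratowski--Mazurkiewicz lemma, the three sets cannot cover $\Delta_z$. Every disk thus contains the center of a ball of radius $\theta/\Lambda$ on which $u>1/2$. By Fubini's theorem, $v\ge c\Lambda^{-2}$. Since $\la\le C$, the proof is complete.
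\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If the first assertion fails, there are a dry sequence and points $x_j\in K_j$ at which at least four arcs meet. If $x_j\to x\in\overline\Om$, we let $D=\Om\cap B_r(x)$, with $r$ so small that $D$ is simply connected. If $|x_j|\to\infty$, we let $D=B_1(x_j)$.

\step{one} No chamber $A$ of $D$ is enclosed. Indeed, $D\cap\pa A$ would contain a regular point of $K$, with a chamber $A'$ on the other side. Near this point $\hat w_{A\cup A'}=w$, which has a convex corner along $K$. This contradicts Lemma \ref{lem:super}. For the same reason, no arc of $K$ has the same chamber on both sides.

It follows that the sectors at a singular point belong to distinct chambers. For adjacent sectors we have just proved this. If two non-adjacent sectors belonged to the same chamber $A$, then a Jordan curve in $A$ through the singular point would surround a sector adjacent to one of them, whose chamber would be enclosed.

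At least four chambers thus join $x_j$ to $\Om\cap\pa D$. We shall reach a contradiction by finding a smaller circle, concentric with $D$ and surrounding $x_j$, which meets at most three chambers.

\step{two} Suppose that $x_j\to x$. We find $r'<r$ such that $\overline S\cap\pa B_{r'}(x)$ consists of $k$ transversal crossings at regular points of $S$, where $k\le3$ if $x\in\Om$, and $k\le2$ if $x\in\pa\Om$. If $x\in\Om$, this follows from Plateau's laws for $S$.

Let $x\in\pa\Om$. For a.e.\ $s$, $S\cap\pa B_s(x)$ consists of a finite number $k(s)$ of transversal crossings at regular points. Moreover, $\Ha^1(\overline S\cap\pa\Om)=0$, by the lower density bound for $S$ at points of $\overline S$ \cite[Appendix B]{KMS}. So it suffices to exclude that $k(s)\ge3$ for a.e.\ small $s$.

Let $J$ be the longest component of $(\Om\cap\pa B_s(x))\setminus S$. Replacing $S\cap B_s(x)$ with $(\Om\cap\pa B_s(x))\setminus J$ gives a spanning set, because the excursions of a loop in $B_s(x)$ can be pushed onto $J$. Hence
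\[
\int_0^sk\le\Ha^1(S\cap B_s(x))\le(\pi+o(1))\,s\,\frac{k(s)}{k(s)+1}.
\]
If $k\ge3$ for a.e.\ small $s$, this inequality gives first $k\ge4$ for a.e.\ small $s$, and then $4\le\pi$, which is absurd.

\step{three} Around each crossing choose balls $B_i'\cc B_i\subset D$ as in Theorem \ref{thm:B}-(ii). A thin annulus around $\pa B_{r'}(x)$ meets $\overline S$ only inside the $B_i'$. On the rest of the annulus the energy tends to $0$, up to $\pa\Om$, because $\int_\Om\en\to2\Ha^1(S)$. By Fubini's theorem, there is a circle in the annulus on which $u<1/2$, outside $\wire\cup\bigcup_iB_i'$. This part of the circle has at most three components.

By Theorem \ref{thm:B}-(ii), a chamber of $D$ meeting $B_i'$ contains one of the two chambers of $B_i$ that fill the sides of $S$, and hence one of these components. So the circle meets at most three chambers of $D$. If $|x_j|\to\infty$, then $\int_D\en\to0$, and the same argument gives a circle meeting only one chamber. This proves the first assertion.

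\step{four} Let $D$ be a small disk centered at a $Y$-point of $S$. By Theorem \ref{thm:B}, it contains singular points of $K$, and they all converge to its center. By the previous steps, each of them touches the three chambers that fill the sectors of $D\setminus S$. If there were two such points, then together with the exterior of $D$ and the three chambers they would give a planar embedding of the complete bipartite graph $K_{3,3}$.
\end{proof}

\section{Failure of Plateau's laws (Proof of Theorem \ref{thm:C})}\label{sec:counter}

We trap the liquid in a symmetric cavity with $N$ narrow outlets. The main point is to prove that the minimizer is exactly symmetric, since an exponentially small asymmetry could split the junction. We denote by $\mathcal G$ the group of orthogonal maps preserving $\{p_1,\dots,p_N\}$, which acts transitively on this set.

\begin{proof}[Proof of Theorem \ref{thm:C}]
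\step{one} We construct the wire frame. Write points of $C_i$ as $(1+s)p_i+x'$ with $x'\perp p_i$, and fix a small $s_0>0$. For small $\alpha>0$, let $\Om_0$ be a smooth $\mathcal G$-invariant domain obtained by joining $B_{1/2}$ to $B_4\setminus\overline B_2$ through $N$ tubes of revolution around the rays $\R_+p_i$. The $i$-th tube is compactly contained in $C_i$, and is given by
\[
|x'|<\varrho(s)=\sqrt{\alpha^2+s^2}\qquad\text{for }|s|<s_0 .
\]
We arrange that, as $\alpha\to0$, the profile converges smoothly to a positive limit outside $\{|s|<s_0/4\}$.

Let $\wire=\overline B_R\setminus\Om_0$, where $R\ge5$ is arbitrary. The sections $\{s=0\}$ of the tubes are called waists, and $E_0\subset\Om_0$ is the region inside them. Let $\C$ consist of the embedded loops in $\Om_0$ having non-zero intersection number with some waist. Then $\ell\le P(E_0;\Om_0)=N\omega_n\alpha^n$.

Set $\Om_i=\Om_0\cap C_i$ and $\Gamma_i=B_{1/2}\cap\pa C_i$. Removing $\{|s|\le s_0/4\}$ from the tubes splits $\Om_0$ into an inner part $I$ and an outer part $O$. These sets, as well as $I_i=I\cap C_i$ and $O_i=O\cap C_i$, satisfy relative isoperimetric inequalities with constants independent of $\alpha$.

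In the first tube, the field $X=(\alpha/\varrho)^n(p_1+\varrho'x'/\varrho)$ is divergence free, tangent to $\pa\Om_0$, and equal to $p_1$ on the waist. With $q=\alpha^2/\varrho^2$ we have $|X|^2\le q^n(2-q)$, so $|X|<1$ off the waist. Let $\zeta(s)\in[0,1]$ equal $1$ for $|s|\le s_0/2$ and vanish near $|s|=s_0$. The divergence theorem gives, for $E\subset\Om_1$,
\[
P(E;\Om_1)-P(E_0;\Om_1)\ge\int_{\Om_1\cap\pa^*E}(1-|\zeta X|)-C\alpha^n\,|(E\Delta E_0)\cap(I_1\cup O_1)| .
\]
On $I_1\cup O_1$ we have $|\zeta X|\le1/2$. If $\alpha$ is small, and $E\Delta E_0$ occupies at most half of $I_1$ and of $O_1$, the relative isoperimetric inequality absorbs the last term. In that case
\begin{equation}\label{eq:local}
P(E;\Om_1)\ge P(E_0;\Om_1),\qquad\text{with equality only if }E=E_0\cap\Om_1 .
\end{equation}
In particular, \eqref{eq:local} holds whenever $|(E\Delta E_0)\cap\Om_1|\le\eta$, for some $\eta>0$.

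By the Sobolev inequality applied to $\Phi(u)$, there is $c_0(n)>0$ such that
\begin{equation}\label{eq:ext}
\int_{\{|x|>R\}}\en\ge c_0\Big(\int_{\{|x|>R\}}V(u)\Big)^{n/(n+1)}.
\end{equation}
We fix $\alpha$ so small that, for $E\subset\Om_0$,
\begin{equation}\label{eq:global}
P(E;\Om_0)+c_0\big||E|-|E_0|\big|^{n/(n+1)}\le P(E_0;\Om_0)\qquad\text{implies}\qquad E=E_0 .
\end{equation}
This is possible because, as $\alpha\to0$, such a set nearly fills or nearly avoids each of $I$ and $O$. Its volume forces it to fill $I$ and avoid $O$, and then \eqref{eq:local} applies in each $\Om_i$.

\step{two} We study the problem in one cell. For functions $\psi$ with values in $[-1,1]$, let
\[
\V(\psi)=\int V(1-|\psi|),\qquad J_\la(\psi)=\int\Big(\e|\nabla\psi|^2+\frac{W(1-|\psi|)}\e\Big)-\la\V(\psi),
\]
the integrals being over $\Om_i$ or $\Om_0$ according to the context. Let $\psi_0=1_{\Om_0\setminus E_0}$, and let $m(\la)$ be the minimum of $J_\la$ on
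\[
\mathcal N=\big\{\psi\in H^1(\Om_1;[0,1]):\psi=0\text{ on }\Gamma_1,\ \|\psi-\psi_0\|_{L^1(\Om_1)}\le\eta\big\}.
\]
Below $\la\in[\la_1,2\la_1]$, where $\la_1$ is small and $\e\le\la_1$ is small in terms of $\la_1$. Limits refer to $(\e,\la_1)\to0$. By \eqref{eq:local} and the Modica--Mortola theorem \cite{Mod2}, minimizers $U$ converge to $\psi_0$ in $L^1$, and $J_\la(U)\to2P(E_0;\Om_1)$. In particular, they are critical for all variations vanishing on $\Gamma_1$.

The function $m$ is concave and $|\Om_1|$-Lipschitz. We call $\la$ {\bf good} if the maximal function of the measure $-m''$ is at most $1/\e$ at $\la$. The other values form a set of measure at most $C\e$. If $\la$ is good, then $m'(\la)=-\V(U)$, and for all $\psi\in\mathcal N$ and $t\in\R$,
\[
J_\la(\psi)-t\V(\psi)\ge m(\la+t)\ge m(\la)-t\V(U)-t^2/\e .
\]
Optimizing in $t$ gives $J_\la(\psi)-J_\la(U)\ge\e(\V(\psi)-\V(U))^2/4$. If $\|\psi-\psi_0\|_{L^1}\le\eta/2$, we apply this to $\max\{\psi,U\}$ and $\min\{\psi,U\}$, and add the results to find
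\begin{equation}\label{eq:L1}
J_\la(\psi)-J_\la(U)\ge\frac\e8\Big(\int_{\Om_1}|V(1-\psi)-V(1-U)|\Big)^2 .
\end{equation}
Thus $U$ is the unique minimizer, and it extends to a $\mathcal G$-invariant function on $\Om_0$. By the strong maximum principle, $\{U=0\}=\mathbf K\cap B_{1/2}$. This set is spanning, since a loop in $\C$ must cross $E_0$ from one waist to another. Setting $U=1$ outside $B_R$, the function $1-U$ is a competitor for $\Upsilon(v,\e)$, with $v=-Nm'(\la)$.

We claim that the volumes arising from good values of $\la$ form a set of measure at least $c\la_1$. Fix $\xi\in C^\infty_c(\Om_1;\R^{n+1})$ with $\int_{E_0}\Div\xi=1$. Composing $U$ with $({\rm id}+\tau\xi)^{-1}$ increases $J_\la$ by at most $C\tau^2$, and changes $\V$ by $(1+o(1))\tau+O(\tau^2)$. Taking $\tau$ to be a small multiple of $t$ gives
\[
m(\la+t)\le m(\la)+tm'(\la)-ct^2\qquad\text{for }|t|\le\la_1 .
\]
Hence $m'(\la)-m'(\la')\ge c(\la'-\la)$ for good $\la<\la'$, and the claim follows.

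These sets of volumes are uniformly bounded. By Fatou's lemma, for any sequence $\e_j\to0$, the volumes lying in infinitely many of them have positive measure. It remains to prove that, if $\la$ is good, then $1-U$ is the unique minimizer of $\Upsilon(v,\e)$.

\step{three} We prove a coercivity estimate. For $\vp=\psi-U$, set
\[
\B(\vp)=J_\la(\psi)-J_\la(U)-DJ_\la(U)[\vp]=\int_{\Om_1}\e|\nabla\vp|^2+\frac{G(\psi)-G(U)-G'(U)\vp}\e .
\]
Here $G$ and $t_*$ are as in Section \ref{sec:chambers}. We claim that there is $p=p(n)$ such that, if $\psi\in H^1(\Om_1;[-1,1])$ vanishes on $\Gamma_1$ and $\|\psi-\psi_0\|_{L^1}\le\eta/2$, then
\begin{equation}\label{eq:coercive}
\B(\vp)\ge\e^p\,\|\vp\|^2_{H^1(\Om_1)} .
\end{equation}
Since $G(t)-G(0)\ge c\e\la t^2$, we have $J_\la(\psi)-J_\la(\psi^+)\ge c\e\|\psi^-\|_{H^1}^2$, so we can assume that $\psi\ge0$. Let $Z$ be the set where $\psi$ and $U$ are neither both in $[0,t_*]$ nor both in $[1-t_*,1]$. Then
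\[
\B(\vp)\ge c\e\|\vp\|^2_{H^1}-\frac C\e\int_Z\vp^2 .
\]
By the Sobolev, H\"older and Young inequalities, the last term is at most half of the first plus $\e^{-p'}(\int_Z|\vp|)^2$, for some $p'(n)$. On $Z$ we have $|\vp|\le C|V(1-\psi)-V(1-U)|$. Hence \eqref{eq:coercive} follows from \eqref{eq:L1}.

\step{four} We remove the boundary condition. Assume that $U\le t_*$ on $I_1$, and let $\psi\in H^1(\Om_1;[-1,1])$ satisfy $|\psi|\le t_*$ on $I_1$ and $\|\psi-\psi_0\|_{L^1}\le\eta/4$. We claim that
\begin{equation}\label{eq:free}
\B(\vp)>0\qquad\text{unless }\vp=0 .
\end{equation}
On $I_1$ the integrand of $\B$ is comparable to $\e|\nabla\vp|^2+\vp^2/\e$. For $0\le k\le k_*=\lfloor s_0/2\e\rfloor$, let $I^k$ be the part of $I_1$ inside the section $\{s=-s_0+k\e\}$, and let $\beta_k$ be the contribution of $I^k$ to $\B(\vp)$. For $k<k_*$, let $\chi_k$ vanish on $I^k$, equal $1$ outside $I^{k+1}$, and be affine in $s$ in between.

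If $\B(\vp)\le0$, then \eqref{eq:coercive} gives
\[
\e^p\|\chi_k\vp\|_{H^1}^2\le\B(\chi_k\vp)\le-\beta_k+C(\beta_{k+1}-\beta_k).
\]
Therefore $\beta_{k+1}\ge(1+1/C)\beta_k$ for all $k<k_*$, and so
\[
\beta_1\le e^{-c/\e}(\beta_{k_*}-\beta_1)\le Ce^{-c/\e}\e^{-1}\|\chi_0\vp\|^2_{H^1}\le Ce^{-c/\e}\e^{-p-1}\beta_1 .
\]
Hence $\beta_1=0$ and $\chi_0\vp=0$, which proves \eqref{eq:free}.

\step{five} Let $u=1-w$ be a minimizer of $\Upsilon(v,\e)$. Since $v\to|E_0|$, and the energy of $u$ is at most $P(E_0;\Om_0)+o(1)$, \eqref{eq:ext} and \eqref{eq:global} show that $w\to\psi_0$ in $L^1(\Om_0)$. They also show that the energy of $u$ tends to $0$ away from the waists. Since $u$ and $1-U$ have the same volume, and $\la$ is small, \eqref{eq:ext} gives
\begin{equation}\label{eq:compare}
J_\la(w)\le J_\la(U)\quad\text{on }\Om_0,\qquad\text{with strict inequality unless }u=0\text{ outside }B_R .
\end{equation}

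Let $b$ minimize $J_0$ among all $\psi\in H^1(\Om_0;[0,1])$ with $\|\psi-\psi_0\|_{L^1(\Om_i)}\le\eta$ for every $i$. By \eqref{eq:local}, $b\to\psi_0$ in $L^1$, so $b$ is an unconstrained Allen--Cahn minimizer in small balls, with natural boundary conditions. By the Caffarelli--C\'ordoba density estimate \cite{CC}, if $b(x)>t_*$, then $\{b>t_*/2\}$ has volume at least $cr^{n+1}$ in $B_r(x)$, for $\e\le r\le r_0$. This estimate holds for Lipschitz quasiminimizers \cite{DFV}, and thus up to $\pa\Om_0$, by flattening and even reflection. Consequently, $b\le t_*$ on $I$.

If $\psi\ge0$ is close to $\psi_0$, then $J_0(\max\{\psi,b\})\ge J_0(b)$, and so $J_0(\min\{\psi,b\})\le J_0(\psi)$. Since $\la>0$,
\begin{equation}\label{eq:lattice}
J_\la(\min\{\psi,b\})\le J_\la(\psi),\qquad\text{with strict inequality unless }\psi\le b .
\end{equation}
In particular $U\le b$, as required in step four. We set $w'=\min\{w,b\}$.

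By Lemma \ref{lem:fill}, a component $A_i$ of $\Om_i\cap\{w>0\}$ fills $\Om_i\setminus\overline{E_0}$, and a component $A_0$ of $(\Om_0\setminus\overline{E_0})\cap\{w>0\}$ fills $\Om_0\setminus\overline{E_0}$. Define $\psi_i=w'$ on $A_i$ and $\psi_i=-w'$ on the rest of $\Om_i$. Then $\psi_i\to\psi_0$ in $L^1(\Om_i)$, and
\begin{equation}\label{eq:sign}
\psi_i+\psi_k\le0\qquad\text{on each common facet of }\Gamma_i\text{ and }\Gamma_k .
\end{equation}
Otherwise we could pass from $A_i$ to $A_k$ through a point of the facet where $w>0$, and return through $A_0$. This loop would avoid $\{u=1\}$ and have intersection number $\pm1$ with the $i$-th waist. In general position it would contain an element of $\C$, which is impossible.

Let $\vp_i=\psi_i-U$. By odd reflection, $U$ is $C^1$ up to the open facets of $\Gamma_i$, and by symmetry $|\nabla U|$ has the same value on their two sides. If $\chi\in[0,1]$ is a cutoff vanishing near the edges of $\mathbf K$, then \eqref{eq:sign} gives
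\[
\sum_iDJ_\la(U)[\chi\vp_i]=-2\e\sum_{i<k}\int_{\Gamma_i\cap\Gamma_k}|\nabla U|\,\chi\,(\psi_i+\psi_k)\,d\Ha^n\ge0 .
\]
The edges have codimension two, hence zero capacity, so we can let $\chi\to1$. Therefore
\[
J_\la(w')=\sum_iJ_\la(\psi_i)\ge J_\la(U)+\sum_i\B(\vp_i).
\]
Together with \eqref{eq:free}, \eqref{eq:compare} and \eqref{eq:lattice}, this forces $\vp_i=0$ for every $i$, $w=w'$, and $u=0$ outside $B_R$. Hence $u=1-U$. Finally, $v\le|\Om_0|$, while $R$ is arbitrary.
\end{proof}

\end{document}
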